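\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title[The Dirac operator in a thin shell]{A short proof of the spectral asymptotics\\ of the Dirac operator in a thin shell}
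\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotoreichik and Ourmi\`eres-Bonafos expanded the eigenvalues of the squared Dirac operator with infinite mass boundary conditions in a thin shell around a closed hypersurface of $\RR^n$. We give a short proof of their theorem, in every dimension and with the same remainder. Reflecting one half of the spinor across the hypersurface turns the boundary conditions into a Dirichlet condition on one face of the shell. The transverse problem is then scalar and identical at all points, and one estimate yields both eigenvalue bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Motivations and earlier work}
A quantum particle confined near a curve or a surface is sensitive to the way it bends. For the Dirichlet Laplacian this is classical: after the transverse energy is subtracted, the low eigenvalues converge to those of a Schr\"odinger operator with a curvature potential, see \cite{DE95} and the monograph \cite{EK15}. The usual proof projects on the first transverse mode and controls the rest by the transverse spectral gap. An abstract version of this scheme is given in \cite{KRRS18}.

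For relativistic particles, confinement is modeled by the Dirac operator with infinite mass boundary conditions, which appears in the MIT bag model \cite{CJJTW74} and in the billiards of Berry and Mondragon \cite{BM87}. Effective operators on the boundary were obtained in a large mass regime in \cite{ALTR17,MOP20}. Thin planar waveguides were studied in \cite{BBKOB22,BKOB23} and thin neighborhoods of planar loops in \cite{K23}. The planar results were later revisited by microlocal methods in \cite{LTOBR24}.

Shells of arbitrary dimension were treated by Lotoreichik and Ourmi\`eres-Bonafos in \cite{LOB23}, and theirs is the only proof in this generality that we know of. Its main obstacle is that the boundary conditions, and with them the transverse modes, vary along the hypersurface. The authors compute these modes in an explicit representation of the Dirac matrices, estimate them together with their tangential derivatives, and bound the commutator of the gradient with the resulting spectral projector, following \cite{HOP18}. We show that a reflection removes the obstacle, so that these steps can be omitted.

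\subsection{The Dirac operator in a thin shell}
Let $n\ge2$ and let $\Sigma\subset\RR^n$ be a smooth compact hypersurface without boundary, with outer unit normal $\nu$. Its shape operator $SX=\partial_X\nu$ has eigenvalues $\kappa_1,\dots,\kappa_{n-1}$. Put $H_1=\sum_j\kappa_j$ and $H_2=\sum_{j<k}\kappa_j\kappa_k$, so that $\tr S^2=H_1^2-2H_2$. For small $\eps>0$ the shell
\[
\Omega_\eps=\{s+r\nu(s): s\in\Sigma,\ |r|<\eps\}
\]
is a bounded open set with smooth boundary. Its outer unit normal is denoted by $\nu_\eps$.

Let $N=2^{\lfloor (n+1)/2\rfloor}$ and let $\alpha_1,\dots,\alpha_{n+1}$ be any Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I$. We write $\beta=\alpha_{n+1}$ and $\Gamma(x)=\sum_{j=1}^nx_j\alpha_j$ for $x\in\RR^n$. For a fixed mass $m\in\RR$, consider in $L^2(\Omega_\eps,\CC^N)$ the operator
\begin{align*}
\scD_\eps u&=-i\sum_{j=1}^n\alpha_j\partial_ju+m\beta u,\\
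\dom\scD_\eps&=\{u\in H^1(\Omega_\eps,\CC^N): -i\beta\Gamma(\nu_\eps)u=u\text{ on }\partial\Omega_\eps\}.
\end{align*}
It is self-adjoint with compact resolvent, see \cite[Ex.~4.20 and Thm.~4.11]{BB16} or \cite[\S2.1]{MOP20}. This fact belongs to the setting of the theorem, and it is the only result on Dirac operators that we use without proof.

The effective operator involves the constant $\gamma$ and the matrix-valued $1$-form $\omega$ on $\Sigma$ given by
\[
\gamma=\frac12-\frac1\pi,\qquad \omega(X)=-i\Gamma(SX)\Gamma(\nu).
\]
Let $(e_a)_{a=1}^{n-1}$ be a local orthonormal frame of $T\Sigma$. For $f\in H^1(\Sigma,\CC^N)$ set
\begin{equation}\label{eq:u}
\fu[f]=\int_\Sigma\bigg(\sum_{a=1}^{n-1}\big|\partial_{e_a}f-i\gamma\,\omega(e_a)f\big|^2+\Big(\Big(\frac12+\frac2{\pi^2}\Big)H_2-\frac{H_1^2}{\pi^2}\Big)|f|^2\bigg)\dd s.
\end{equation}
The integrand does not depend on the frame. Since the coefficients are bounded, there is $M>0$ with
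\begin{equation}\label{eq:coercive}
\|f\|_{H^1}^2\le2\big(\fu[f]+M\|f\|^2\big).
\end{equation}
Thus $\fu$ is closed and defines a self-adjoint operator $\Upsilon$ in $L^2(\Sigma,\CC^N)$ with compact resolvent.

For a lower semibounded self-adjoint operator $A$ with compact resolvent, $\mu_p(A)$ denotes its $p$-th eigenvalue, counted with multiplicity. The min-max principle gives in particular
\begin{equation}\label{eq:minmax}
\mu_p(\scD_\eps^2)=\inf_{\substack{G\subset\dom\scD_\eps\\ \dim G=p}}\ \sup_{u\in G\setminus\{0\}}\frac{\|\scD_\eps u\|^2}{\|u\|^2}.
\end{equation}
The following result is \cite[Thm.~1.1]{LOB23}, where it is stated for $m\ge0$.

\begin{thm}\label{thm:main}
For every $p\in\NN$,
\[
\mu_p(\scD_\eps^2)=\frac{\pi^2}{16\eps^2}+\frac m\eps-\frac4{\pi^2}m^2+m^2+\mu_p(\Upsilon)+\cO(\eps),\qquad\eps\to0.
\]
\end{thm}

Let us describe the proof. After rescaling, a spinor in the shell is a function $w(s,t)$ on $\Sigma\times(-1,1)$. Let $P_\pm(s)$ be the projectors on the two eigenspaces of the involution $B(s)=-i\beta\Gamma(\nu(s))$. The boundary conditions say that $P_+w$ vanishes at $t=-1$ and that $P_-w$ vanishes at $t=1$. They therefore amount to $v(s,-1)=0$ for the new unknown
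\[
v(s,t)=P_+(s)w(s,t)+P_-(s)w(s,-t).
\]
The transverse problem for $v$ is a scalar Dirichlet--Robin problem whose ground state $\chi(t)$ does not depend on $s$. The only price is a symmetric first-order operator acting on the odd part of $v$, which is easily controlled. This also explains the form of $\Upsilon$. For $m=0$ the odd part of $\chi$ has squared norm $\gamma$, so the tangential energy of $v=\chi f$ is $(1-\gamma)\|\nabla_\Sigma f\|^2+\gamma\|\nabla_\Sigma(Bf)\|^2$. Completing the square produces the Yang--Mills potential.

Several ingredients are borrowed. As in \cite{K23,LOB23}, we square the operator, flatten the volume element and apply the min-max principle. Lemma~\ref{lem:square} is the known formula \cite[Lem.~2.1]{MOP20}, which we reprove. The square in Lemma~\ref{lem:L} is completed as in \cite[\S2.2]{MOP20}, where the weight is $\frac12$ instead of $\gamma$. The link between the one-dimensional Dirac operator and the Dirichlet--Robin problem is known and is used, for instance, in \cite[\S2.3]{Rect26}. The planar transverse modes are written as an even part plus an odd part in \cite[Prop.~3.1]{LTOBR24}. The reflection itself is a variant of the method of images; we are not aware of an earlier use of it for this dimensional reduction.

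\subsection{Organization of the paper}
Section~\ref{sec:prelim} rewrites the form $\fu$, recalls tubular coordinates and solves the scalar transverse problem. Section~\ref{sec:forms} expresses $\|\scD_\eps u\|^2$ in terms of the reflected unknown. Section~\ref{sec:proof} contains the two eigenvalue bounds and concludes the proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the $L^2$-space on which the functions are defined, and $\langle\cdot,\cdot\rangle_{\CC^N}$ is the pointwise product. Until \S\ref{subsec:end}, all constants, including those implicit in $\cO$, depend only on $\Sigma$ and $m$. For a function $y$ of $t\in(-1,1)$, and possibly of other variables, we write
\[
y^\ev(t)=\tfrac12\big(y(t)+y(-t)\big),\qquad y^\od(t)=\tfrac12\big(y(t)-y(-t)\big).
\]

\subsection{Clifford relations and the effective operator}
We use only the relations
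\[
\Gamma(x)\Gamma(y)+\Gamma(y)\Gamma(x)=2(x\cdot y)I,\qquad\beta\Gamma(x)=-\Gamma(x)\beta,\qquad\beta^2=I.
\]
They show that $-i\beta\Gamma(x)$ is Hermitian, and that its square is $I$ when $|x|=1$. With $\Delta_\Sigma$ the Laplace--Beltrami operator, define on $\Sigma$
\[
B=-i\beta\Gamma(\nu),\qquad V=H_2-\frac{H_1^2}4,\qquad Lf=\Delta_\Sigma f-B\Delta_\Sigma(Bf).
\]

\begin{lem}\label{lem:L}
The operator $L$ is bounded from $H^1(\Sigma,\CC^N)$ to $L^2(\Sigma,\CC^N)$. For $f,g\in H^1(\Sigma,\CC^N)$,
\begin{align}
\langle Lf,g\rangle&=\langle\nabla_\Sigma(Bf),\nabla_\Sigma(Bg)\rangle-\langle\nabla_\Sigma f,\nabla_\Sigma g\rangle=\langle f,Lg\rangle,\label{eq:Lsym}\\
\fu[f]&=\|\nabla_\Sigma f\|^2+\langle(V+\gamma L)f,f\rangle.\label{eq:uL}
\end{align}
\end{lem}

\begin{proof}
Since $B^2=I$, the second derivatives of $f$ cancel in $Lf$. Hence $L$ is a first-order operator with smooth coefficients. Green's formula gives \eqref{eq:Lsym} for smooth $f,g$, and the general case follows by density.

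Next, put
\[
A_a=B\,\partial_{e_a}B=\Gamma(\nu)\Gamma(Se_a)=-i\omega(e_a),
\]
where the last equality uses $Se_a\perp\nu$. Then $|\partial_{e_a}(Bf)|=|\partial_{e_a}f+A_af|$ and $\sum_a|A_af|^2=(\tr S^2)|f|^2$. Expanding the squares, we obtain
\[
(1-\gamma)|\nabla_\Sigma f|^2+\gamma|\nabla_\Sigma(Bf)|^2=\sum_a|\partial_{e_a}f+\gamma A_af|^2+\gamma(1-\gamma)(\tr S^2)|f|^2.
\]
By \eqref{eq:Lsym}, the left-hand side integrates to $\|\nabla_\Sigma f\|^2+\gamma\langle Lf,f\rangle$. This proves \eqref{eq:uL}, because
\[
V+\gamma(1-\gamma)\tr S^2=H_2-\frac{H_1^2}4+\Big(\frac14-\frac1{\pi^2}\Big)(H_1^2-2H_2)=\Big(\frac12+\frac2{\pi^2}\Big)H_2-\frac{H_1^2}{\pi^2}.\qedhere
\]
\end{proof}

\subsection{Tubular coordinates}\label{subsec:geom}
For small $\eps$, the map $(s,r)\mapsto s+r\nu(s)$ is a diffeomorphism from $\Sigma\times[-\eps,\eps]$ onto $\overline{\Omega_\eps}$. Its differential sends $X\in T_s\Sigma$ to $(I+rS)X$ and $\partial_r$ to $\nu$. In these coordinates,
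\begin{equation}\label{eq:metric}
\mathrm{d}x=J\dd s\dd r,\qquad J=\det(I+rS),\qquad|\nabla u|^2=|\partial_ru|^2+|(I+rS)^{-1}\nabla_\Sigma u|^2.
\end{equation}
The hypersurface $\{r=\mathrm{const}\}$ has unit normal $\nu(s)$, area element $J\dd s$ and shape operator $S(I+rS)^{-1}$. The trace of the latter is
\[
h=\sum_j\frac{\kappa_j}{1+r\kappa_j}=\partial_r\log J.
\]
Let $H_\partial$ be the sum of the principal curvatures of $\partial\Omega_\eps$ with respect to $\nu_\eps$. On the face $r=\pm\eps$ we thus have $\nu_\eps=\pm\nu$ and $H_\partial=\pm h$. At $r=0$ we have $J=1$, $h=H_1$ and $\partial_rh=-\tr S^2$. Consequently, uniformly for $|r|\le\eps$,
\begin{equation}\label{eq:taylor}
\tfrac12\partial_rh+\tfrac14h^2=V+\cO(\eps),\qquad\nabla_\Sigma\log J=\cO(\eps).
\end{equation}

\subsection{The transverse operator}
For $\delta\in\RR$, consider in $L^2(-1,1)$ the closed semibounded form
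\[
\tau_\delta[y]=\|y'\|^2+\delta|y(1)|^2,\qquad y\in H^1(-1,1),\quad y(-1)=0.
\]
Its operator is $-\mathrm{d}^2/\mathrm{d}t^2$ with the conditions $y(-1)=0$ and $y'(1)+\delta y(1)=0$. Let $\lambda(\delta)$ be the lowest eigenvalue and $\chi_\delta$ a real normalized eigenfunction for it.

\begin{lem}\label{lem:1d}
For small $|\delta|$, the second eigenvalue is at least $\lambda(\delta)+1$, and
\[
\lambda(\delta)=\frac{\pi^2}{16}+\delta-\frac4{\pi^2}\delta^2+\cO(|\delta|^3),\qquad\|\chi_\delta^\od\|^2=\gamma+\cO(|\delta|).
\]
\end{lem}

\begin{proof}
Every two-dimensional subspace of the form domain contains a nonzero function vanishing at both endpoints. So the second eigenvalue is at least the first Dirichlet eigenvalue $\pi^2/4$.

For $k=\frac\pi4+\theta$ with $\theta$ small, $\sin(k(t+1))$ is an eigenfunction exactly when
\[
\delta=k\tan2\theta=\frac\pi2\theta+2\theta^2+\cO(|\theta|^3).
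\]
By the inverse function theorem, this equation has a smooth solution $\theta=\frac2\pi\delta+\cO(\delta^2)$. The corresponding eigenvalue is
\[
k^2=\frac{\pi^2}{16}+\frac\pi2\theta+\theta^2=\frac{\pi^2}{16}+\delta-\theta^2+\cO(|\delta|^3).
\]
For small $|\delta|$ it is less than $\frac{\pi^2}4-1$, so it equals $\lambda(\delta)$. The gap and the first expansion follow.

Finally, $\chi_\delta$ is the normalization of $\sin(k(t+1))$ up to a sign, so $\|\chi_\delta^\od\|^2$ is smooth in $\delta$. For $\delta=0$ we may take $\chi_0(t)=\sin\frac{\pi(t+1)}4$. Its odd part is $2^{-1/2}\sin\frac{\pi t}4$, whose squared norm is $\frac12-\frac1\pi=\gamma$.
\end{proof}

\section{Quadratic forms}\label{sec:forms}

We work on the cylinder $\cC=\Sigma\times(-1,1)$ with the measure $\mathrm{d}s\dd t$, and use the spaces
\begin{align*}
\cW&=\{w\in H^1(\cC,\CC^N):Bw(\cdot,\pm1)=\pm w(\cdot,\pm1)\},\\
\cV&=\{v\in H^1(\cC,\CC^N):v(\cdot,-1)=0\}.
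\end{align*}
Define the rescaling $U$ and the reflection $F$ by
\[
(Uu)(s,t)=\sqrt{\eps J(s,\eps t)}\;u\big(s+\eps t\nu(s)\big),\qquad Fw=w^\ev+Bw^\od.
\]
Since $P_\pm=\frac12(I\pm B)$, the function $Fw$ is the unknown $v$ of the introduction. By \S\ref{subsec:geom}, $U$ is unitary from $L^2(\Omega_\eps,\CC^N)$ onto $L^2(\cC,\CC^N)$. It is also an isomorphism of the $H^1$-spaces and maps $\dom\scD_\eps$ onto $\cW$. For $v\in H^1(\cC,\CC^N)$ put
\[
\|v\|_1^2=\|\nabla_\Sigma v\|^2+\|v\|^2,\qquad Kv=Vv+Lv^\od.
\]
The operator $L$ acts in $s$ only, so it commutes with the orthogonal projector $v\mapsto v^\od$. Hence Lemma~\ref{lem:L} gives, for $v,\tilde v\in H^1(\cC,\CC^N)$,
\begin{equation}\label{eq:K}
\langle Kv,\tilde v\rangle=\langle v,K\tilde v\rangle,\qquad\|Kv\|=\cO(\|v\|_1).
\end{equation}
Finally, set
\[
E_\eps=\frac{\lambda(m\eps)}{\eps^2}+m^2,\qquad Q_\eps[u]=\|\scD_\eps u\|^2-E_\eps\|u\|^2,
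\]
and, for $v\in\cV$,
\[
\ft_\eps[v]=\|\partial_tv\|^2+m\eps\int_\Sigma|v(s,1)|^2\dd s-\lambda(m\eps)\|v\|^2.
\]
This section proves the following statement.

\begin{prop}\label{prop:form}
For small $\eps$, the map $FU$ is unitary and sends $\dom\scD_\eps$ onto $\cV$. For $u\in\dom\scD_\eps$ and $v=FUu$,
\[
Q_\eps[u]=\eps^{-2}\ft_\eps[v]+\|\nabla_\Sigma v\|^2+\langle Kv,v\rangle+\cO(\eps\|v\|_1^2).
\]
\end{prop}

We begin with the properties of the reflection.

\begin{lem}\label{lem:fold}
The map $F$ is a unitary involution of $L^2(\cC,\CC^N)$, is bounded on $H^1(\cC,\CC^N)$, and sends $\cW$ onto $\cV$. If $w\in\cW$ and $v=Fw$, then
\begin{gather*}
\|\partial_tw\|=\|\partial_tv\|,\qquad|w(\cdot,1)|^2+|w(\cdot,-1)|^2=|v(\cdot,1)|^2,\\
\|\nabla_\Sigma w\|^2=\|\nabla_\Sigma v\|^2+\langle Lv^\od,v\rangle.
\end{gather*}
\end{lem}

\begin{proof}
The matrix $B$ is a smooth Hermitian involution independent of $t$. So $F$ is bounded on $H^1$, and $v=Fw$ satisfies $v^\ev=w^\ev$ and $v^\od=Bw^\od$. This gives $F^2=I$ and, as even and odd functions are orthogonal, $\|w\|=\|v\|$ and $\|\partial_tw\|=\|\partial_tv\|$. In the same way, using \eqref{eq:Lsym},
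\[
\|\nabla_\Sigma w\|^2=\|\nabla_\Sigma v^\ev\|^2+\|\nabla_\Sigma(Bv^\od)\|^2=\|\nabla_\Sigma v\|^2+\langle Lv^\od,v^\od\rangle,
\]
and $\langle Lv^\od,v^\od\rangle=\langle Lv^\od,v\rangle$ by parity. For any $w\in H^1(\cC,\CC^N)$, the traces of $v=Fw$ are
\[
v(\cdot,-1)=P_+w(\cdot,-1)+P_-w(\cdot,1),\qquad v(\cdot,1)=P_+w(\cdot,1)+P_-w(\cdot,-1).
\]
In each sum the two terms are pointwise orthogonal. Thus $v(\cdot,-1)=0$ if and only if $w\in\cW$, and in that case $|v(\cdot,1)|^2=|w(\cdot,1)|^2+|w(\cdot,-1)|^2$.
\end{proof}

\begin{lem}\label{lem:square}
For $u\in\dom\scD_\eps$, with $\mathrm{d}\sigma$ the surface measure,
\[
\|\scD_\eps u\|^2=\|\nabla u\|^2+m^2\|u\|^2+\int_{\partial\Omega_\eps}\Big(m+\frac{H_\partial}2\Big)|u|^2\dd\sigma.
\]
\end{lem}

\begin{proof}
Functions smooth up to the boundary are dense in $\cV$ for the $H^1$-norm. Applying $U^{-1}F$ shows the same for $\dom\scD_\eps$, so we may assume that $u$ is smooth. Since $\sum_{j\ne k}\alpha_j\alpha_k\partial_j\partial_k=0$ and $-i\beta\alpha_j$ is Hermitian,
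\[
|\scD_\eps u|^2=|\nabla u|^2+m^2|u|^2+\sum_{j=1}^n\partial_j\Big\langle\sum_{k\ne j}\alpha_j\alpha_k\partial_ku-im\beta\alpha_ju,\,u\Big\rangle_{\CC^N},
\]
where $k$ also runs from $1$ to $n$. At a boundary point, choose orthonormal principal directions $\xi_a$ of $\partial\Omega_\eps$, so that $\partial_{\xi_a}\nu_\eps=\rho_a\xi_a$ and $\sum_a\rho_a=H_\partial$. Put $B_\eps=-i\beta\Gamma(\nu_\eps)$ and
\[
T=\sum_{j\ne k}(\nu_\eps)_j\alpha_j\alpha_k\partial_k=\Gamma(\nu_\eps)\sum_{k=1}^n\alpha_k\partial_k-\partial_{\nu_\eps}=\sum_{a=1}^{n-1}\Gamma(\nu_\eps)\Gamma(\xi_a)\partial_{\xi_a}.
\]
As $B_\eps u=u$, the divergence theorem produces the boundary integrand $\langle Tu,u\rangle_{\CC^N}+m|u|^2$.

The operator $T$ is tangential, so we may apply it to the identity $u=B_\eps u$. The matrix $\Gamma(\nu_\eps)\Gamma(\xi_a)$ anticommutes with $B_\eps$, and $\Gamma(\nu_\eps)\Gamma(\xi_a)\,\partial_{\xi_a}B_\eps=\rho_aB_\eps$. Therefore $Tu=-B_\eps Tu+H_\partial u$. Taking the product with $u=B_\eps u$ yields $2\langle Tu,u\rangle_{\CC^N}=H_\partial|u|^2$.
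\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
The first assertion follows from Lemma~\ref{lem:fold}. Let $w=Uu$ and $r=\eps t$, so that $\mathrm{d}x=\eps J\dd s\dd t$. By the definition of $U$,
\[
\sqrt{\eps J}\,\partial_ru=\frac1\eps\partial_tw-\frac h2w,\qquad\sqrt{\eps J}\,\nabla_\Sigma u=\nabla_\Sigma w-\frac12(\nabla_\Sigma\log J)w.
\]
Squaring these identities, and using \eqref{eq:taylor} in the second one, we find
\begin{align*}
\eps J|\partial_ru|^2&=\frac1{\eps^2}|\partial_tw|^2+\Big(\frac{\partial_rh}2+\frac{h^2}4\Big)|w|^2-\partial_t\Big(\frac h{2\eps}|w|^2\Big),\\
\eps J|(I+rS)^{-1}\nabla_\Sigma u|^2&=|\nabla_\Sigma w|^2+\cO(\eps)\big(|\nabla_\Sigma w|^2+|w|^2\big).
\end{align*}
On the face $t=\pm1$ we have $|u|^2\dd\sigma=\eps^{-1}|w|^2\dd s$ and $H_\partial=\pm h$. So the integral of the total derivative above cancels exactly the term with $H_\partial$ in Lemma~\ref{lem:square}. By \eqref{eq:metric} and \eqref{eq:taylor}, what remains is
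\begin{multline*}
\|\scD_\eps u\|^2=\frac1{\eps^2}\|\partial_tw\|^2+\frac m\eps\int_\Sigma\big(|w(s,1)|^2+|w(s,-1)|^2\big)\dd s\\
+\|\nabla_\Sigma w\|^2+\langle(V+m^2)w,w\rangle+\cO(\eps\|w\|_1^2).
\end{multline*}
Now apply Lemma~\ref{lem:fold} with $v=Fw$. The scalar function $V$ commutes with $F$, and $\|w\|_1=\cO(\|v\|_1)$. Subtracting $E_\eps\|u\|^2=E_\eps\|v\|^2$ gives the claim.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Write $\chi=\chi_{m\eps}$. For $u\in\dom\scD_\eps$ and $v=FUu$, decompose
\[
v=\chi f+z,\qquad f(s)=\int_{-1}^1v(s,t)\chi(t)\dd t.
\]
Then $f\in H^1(\Sigma,\CC^N)$ and $z\in\cV$. Since $\chi$ does not depend on $s$, both $z(s,\cdot)$ and $\nabla_\Sigma z(s,\cdot)$ are orthogonal to $\chi$ for almost every $s$. Hence
\begin{equation}\label{eq:pyth}
\|u\|^2=\|v\|^2=\|f\|^2+\|z\|^2,\qquad\|\nabla_\Sigma v\|^2=\|\nabla_\Sigma f\|^2+\|\nabla_\Sigma z\|^2.
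\end{equation}
For small $\eps$, the spectral theorem for $\tau_{m\eps}$ and the gap in Lemma~\ref{lem:1d}, applied to each component of $v(s,\cdot)$, give
\begin{equation}\label{eq:gap}
\ft_\eps[v]=\ft_\eps[z]\ge\|z\|^2.
\end{equation}

\subsection{A uniform estimate}
Both eigenvalue bounds come from the next proposition.

\begin{prop}\label{prop:key}
There is $C>0$ such that, for all small $\eps$ and all $u\in\dom\scD_\eps$,
\begin{multline*}
\Big|Q_\eps[u]-\fu[f]-\|\nabla_\Sigma z\|^2-\eps^{-2}\ft_\eps[z]\Big|\\
\le C\eps\big(\fu[f]+M\|f\|^2+\|\nabla_\Sigma z\|^2\big)+C\eps^{-1}\|z\|^2.
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{eq:pyth} we have $\|\chi f\|_1=\|f\|_{H^1}\le\|v\|_1$. So \eqref{eq:K} gives
\[
\langle Kv,v\rangle-\langle K(\chi f),\chi f\rangle=\langle Kv,z\rangle+\langle z,K(\chi f)\rangle=\cO(\|v\|_1\|z\|).
\]
Moreover, by Lemmas~\ref{lem:1d} and~\ref{lem:L},
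\[
\langle K(\chi f),\chi f\rangle=\langle Vf,f\rangle+\|\chi^\od\|^2\langle Lf,f\rangle=\fu[f]-\|\nabla_\Sigma f\|^2+\cO(\eps\|v\|_1^2).
\]
Insert these relations, together with \eqref{eq:pyth} and \eqref{eq:gap}, in Proposition~\ref{prop:form}. The quantity to be estimated is then $\cO(\eps\|v\|_1^2+\|v\|_1\|z\|)$, hence $\cO(\eps\|v\|_1^2+\eps^{-1}\|z\|^2)$. To conclude, note that \eqref{eq:pyth} and \eqref{eq:coercive} imply
\[
\|v\|_1^2\le2\big(\fu[f]+M\|f\|^2\big)+\|\nabla_\Sigma z\|^2+\|z\|^2.\qedhere
\]
\end{proof}

From now on $C$ is this constant, and $(f_j)_{j\ge1}$ is an orthonormal basis with $\Upsilon f_j=\mu_j(\Upsilon)f_j$. By \eqref{eq:coercive}, $\mu_j(\Upsilon)+M>0$ for all $j$.

\subsection{An upper bound}
\begin{prop}\label{prop:ub}
For all small $\eps$ and all $p\in\NN$,
\[
\mu_p(\scD_\eps^2)-E_\eps\le\mu_p(\Upsilon)+C\eps\big(\mu_p(\Upsilon)+M\big).
\]
\end{prop}

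\begin{proof}
The functions $u=U^{-1}F(\chi f)$ with $f\in\operatorname{span}(f_1,\dots,f_p)$ form a $p$-dimensional subspace of $\dom\scD_\eps$. On it we have $z=0$, $\|u\|=\|f\|$ and $\fu[f]\le\mu_p(\Upsilon)\|f\|^2$. Apply Proposition~\ref{prop:key} and \eqref{eq:minmax}.
\end{proof}

\subsection{A lower bound}
\begin{prop}\label{prop:lb}
For all small $\eps$ and all $p\in\NN$ with $\mu_p(\Upsilon)\le\frac1{2\eps^2}$,
\[
\mu_p(\scD_\eps^2)-E_\eps\ge\mu_p(\Upsilon)-C\eps\big(\mu_p(\Upsilon)+M\big).
\]
\end{prop}

\begin{proof}
If $C\eps\le\frac12$, Proposition~\ref{prop:key} and \eqref{eq:gap} give
\[
Q_\eps[u]\ge(1-C\eps)\fu[f]-C\eps M\|f\|^2+\frac1{2\eps^2}\|z\|^2.
\]
The map $u\mapsto f$ is linear. So every $p$-dimensional subspace of $\dom\scD_\eps$ contains some $u\ne0$ for which $f$ is orthogonal to $f_1,\dots,f_{p-1}$. For this $u$ we have $\fu[f]\ge\mu_p(\Upsilon)\|f\|^2$, and the assumption on $p$ yields
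\[
Q_\eps[u]\ge\Big(\mu_p(\Upsilon)-C\eps\big(\mu_p(\Upsilon)+M\big)\Big)\big(\|f\|^2+\|z\|^2\big).
\]
The claim follows from \eqref{eq:pyth} and \eqref{eq:minmax}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}
Fix $p\in\NN$. For small $\eps$, Propositions~\ref{prop:ub} and~\ref{prop:lb} both apply and give
\[
\big|\mu_p(\scD_\eps^2)-E_\eps-\mu_p(\Upsilon)\big|\le C\eps\big(\mu_p(\Upsilon)+M\big).
\]
By Lemma~\ref{lem:1d} with $\delta=m\eps$,
\[
E_\eps=\frac{\pi^2}{16\eps^2}+\frac m\eps-\frac4{\pi^2}m^2+m^2+\cO(\eps),
\]
and the theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{ALTR17}
N.~Arrizabalaga, L.~Le Treust and N.~Raymond, \emph{On the MIT bag model in the non-relativistic limit}, Comm. Math. Phys. \textbf{354} (2017), 641--669.

\bibitem{BB16}
C.~B\"ar and W.~Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, in: Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, Birkh\"auser, 2016, 43--80.

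\bibitem{BM87}
M.~V.~Berry and R.~J.~Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London Ser. A \textbf{412} (1987), 53--74.

\bibitem{BBKOB22}
W.~Borrelli, P.~Briet, D.~Krej\v{c}i\v{r}\'{\i}k and T.~Ourmi\`eres-Bonafos, \emph{Spectral properties of relativistic quantum waveguides}, Ann. Henri Poincar\'e \textbf{23} (2022), 4069--4114.

\bibitem{BKOB23}
W.~Borrelli, N.~Kerraoui and T.~Ourmi\`eres-Bonafos, \emph{Spectral asymptotics for two-dimensional Dirac operators in thin waveguides}, in: Quantum Mathematics I, Springer INdAM Series, 2023; arXiv:2207.08700.

\bibitem{CJJTW74}
A.~Chodos, R.~L.~Jaffe, K.~Johnson, C.~B.~Thorn and V.~F.~Weisskopf, \emph{New extended model of hadrons}, Phys. Rev. D \textbf{9} (1974), 3471--3495.

\bibitem{DE95}
P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

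\bibitem{EK15}
P.~Exner and H.~Kova\v{r}\'{\i}k, \emph{Quantum Waveguides}, Springer, 2015.

\bibitem{HOP18}
M.~Holzmann, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Dirac operators with Lorentz scalar shell interactions}, Rev. Math. Phys. \textbf{30} (2018), 1850013.

\bibitem{K23}
N.~Kerraoui, \emph{Spectrum of the Dirac operator in shrinking tubes}, arXiv:2303.05814 (2023).

\bibitem{KRRS18}
D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer and P.~Siegl, \emph{Reduction of dimension as a consequence of norm-resolvent convergence and applications}, Mathematika \textbf{64} (2018), 406--429.

\bibitem{LTOBR24}
L.~Le Treust, T.~Ourmi\`eres-Bonafos and N.~Raymond, \emph{Dirac bag model on thin domains: a microlocal viewpoint}, arXiv:2409.20022 (2024).

\bibitem{LOB23}
V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{Spectral asymptotics of the Dirac operator in a thin shell}, arXiv:2307.09033 (2023).

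\bibitem{MOP20}
A.~Moroianu, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. \textbf{374} (2020), 1963--2013.

\bibitem{Rect26}
\emph{The square is the optimal Dirac rectangle}, preprint, arXiv:2612.22194 (2026).

\end{thebibliography}

\end{document}
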